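\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Unimodular Systems, Cotorsion Series and Nilpotent Groups]{Infinite Unimodular Systems, Cotorsion Series\\ and Nilpotent Groups}
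\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{equations over groups, unimodular system, nilpotent group, cotorsion group, Higman-complete group}

\begin{abstract}
Call a group unimodularly complete if it contains a solution of every unimodular system of equations over it, finite or infinite. We prove that a nilpotent group has this property if and only if it has a finite central series with cotorsion factors, and that the recursion $x_n=a_nx_{n+1}^{n+1}$ is a sufficient test. This answers a question of Mikheenko, who had settled the periodic and the torsion-free case. We obtain a similar characterization for residually finite soluble groups. We also construct a unimodularly complete metabelian group having no finite subnormal series with cotorsion factors.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about equations over a group is whether they can be solved without leaving the group. The best behaved systems of equations are the \emph{unimodular} ones, in which the rows of exponent sums are linearly independent modulo every prime. A.~L.~Shmel'kin \cite{sh} proved that a nilpotent group contains a solution of every finite unimodular system over it. Among finitely generated soluble groups this property characterizes nilpotency, as shown by A.~A.~Klyachko, M.~A.~Mikheenko and A.~Yu.~Olshanskii \cite{kmo}.

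For infinite systems Shmel'kin's theorem fails already in the infinite cyclic group. Let us call a group \emph{unimodularly complete} if it contains a solution of every unimodular system over it, of whatever cardinality. Mikheenko \cite{m1} determined the periodic abelian groups with this property, and proved that divisible nilpotent groups and nilpotent groups of finite exponent have it. In \cite{m2} he treated periodic nilpotent groups, where the criterion concerns Ulm factors, and torsion-free nilpotent groups, where it is completeness in the topology defined by powers. For mixed groups, which are neither periodic nor torsion-free, the problem was left open in the abelian as well as in the nilpotent case, see \cite[Question~1]{m2}.

We solve this problem for all nilpotent groups. Our main result, Theorem~\ref{t:main}, states that a nilpotent group $G$ is unimodularly complete if and only if it has a finite central series whose factors are cotorsion groups. Moreover, it suffices that the recursive equations
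\begin{equation}\label{e:fact}
x_n=a_n\,x_{n+1}^{\,n+1}\qquad(n=0,1,2,\dots)
\end{equation}
be solvable for all $a_n\in G$. For abelian groups this is a short consequence of classical properties of $\Ext$. In the nilpotent case one has to find the right series, and neither of the usual two works: both the centre and the derived subgroup of a unimodularly complete group can fail to be cotorsion. We first pass to a quotient in which solutions of \eqref{e:fact} are \emph{unique}. There a recursion with central coefficients has a central solution, and induction becomes possible. As a consequence, a nilpotent group of cardinality less than $2^{\aleph_0}$ is unimodularly complete if and only if it is a central product of a divisible group and a group of finite exponent.

We also study how far the result extends beyond nilpotent groups. For residually finite soluble groups an analogous theorem holds, with one further type of recursion as a test (Theorem~\ref{t:sol}). For soluble groups in general a description by such series is impossible: there is a unimodularly complete metabelian group with no finite subnormal series whose factors are cotorsion (Theorem~\ref{t:meta}).

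Several of our tools have a history. Solutions are lifted along normal series as in \cite{sh,kmr,m1}. A.~K.~Bousfield and D.~M.~Kan \cite[Chapter~VI]{bk} describe their Ext-$p$-complete nilpotent groups by the unique solvability of $x_n=a_nx_{n+1}^p$; see also M.~Huber and R.~B.~Warfield \cite{hw}. W.~Herfort and W.~Hojka \cite{hh} proved that an abelian group is cotorsion if and only if it is Higman-complete, a condition on recursions that we recall below. Theorem~\ref{t:main} extends their result to nilpotent groups. Finally, the subgroup that measures non-uniqueness of solutions is a variant of the relatively perfect subgroups of Bousfield \cite{b} and the invisible subgroups of J.~Levine \cite{l} and J.~C.~Cha \cite{c}. Infinite systems were related to Bousfield's theory by E.~Dror Farjoun, K.~Orr and S.~Shelah \cite{fos}.

\section{Unimodular Systems}

Throughout the paper $[g,h]=g^{-1}h^{-1}gh$, and $Z_i(G)$ is the $i$-th term of the upper central series. For a normal subgroup $P$ of $G$ we put $[P,{}_0G]=P$ and $[P,{}_{i+1}G]=[[P,{}_iG],G]$. A group is \emph{$p$-divisible} if every element has a $p$-th root, and \emph{divisible} if this holds for all primes $p$. It is \emph{reduced} if it has no nontrivial divisible subgroup. A matrix is \emph{row-finite} if each row has only finitely many nonzero entries.

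\begin{definition}
A \emph{system} over a group $G$ in a set $X$ of variables is a family $(w_i)_{i\in I}$ of elements of the free product of $G$ and the free group on $X$. A \emph{solution} is a tuple $g\in G^X$ with $w_i(g)=1$ for all $i$.

The \emph{exponent matrix} of the system is the row-finite integer matrix $E=(e_{ix})$, where $e_{ix}$ is the exponent sum of $x$ in $w_i$. Let $\pi$ be a set of primes. The system and its matrix are called \emph{$\pi$-nonsingular} if the rows of $E$ are linearly independent over $\Z$ and also modulo every $p\in\pi$. If $\pi$ consists of all primes, they are called \emph{unimodular}.

The group $G$ is \emph{unimodularly complete}, or \emph{u-complete} for short, if every unimodular system over $G$ has a solution in $G$.
\end{definition}

\begin{notation}\label{n:coker}
We denote by $C_E$ the quotient of the free abelian group $\Z^{(X)}$ by the rows of $E$. If the rows are independent over $\Z$, we have a free resolution
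\[
0\to\Z^{(I)}\to\Z^{(X)}\to C_E\to0 .
\]
Tensoring it with $\F_p$, we see that the rows are independent modulo $p$ if and only if $C_E$ has no element of order $p$. And for every abelian group $V$ we obtain an exact sequence
\begin{equation}\label{e:ext}
V^X\xrightarrow{\ E\ }V^I\longrightarrow\Ext(C_E,V)\longrightarrow0 .
\end{equation}
\end{notation}

\begin{example}\label{x:systems}
The following systems are unimodular.
\begin{enumerate}
\item A \emph{Higman recursion} is a system $x_n=v_n(a_n,x_{n+1})$, $n\geq0$, where $a_n\in G$ and each $v_n$ is a group word in two letters. In a nontrivial combination of its rows modulo $p$, the variable of least index does not cancel. A group in which all Higman recursions have solutions is called \emph{Higman-complete} \cite{hh}.
\item The \emph{factorial recursions} \eqref{e:fact} are a special case. Here $C_E\cong\Q$ via $x_n\mapsto1/n!$.
\item A \emph{guarded recursion} is a system $x=v_x$, $x\in X$, in which every variable has exponent sum zero in every $v_x$. Here $E$ is the identity matrix and $C_E=0$.
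\item The system $x=a_py_p^{\,p}$, with one equation for every prime $p$, see \cite{m1}. Modulo a prime $q$, the $q$-th row is the unit vector at $x$, and each of the other rows involves a variable of its own.
\end{enumerate}
\end{example}

\begin{remark}\label{r:quot}
Quotients of u-complete groups are u-complete, since the coefficients of a system can be lifted without changing its matrix. For the same reason, solvability of all factorial recursions passes to quotients, and so does solvability of all guarded recursions. Cartesian products of u-complete groups are clearly u-complete.
\end{remark}

Recall that an abelian group $V$ is \emph{cotorsion} if $\Ext(\Q,V)=0$. In this paper cotorsion groups are always abelian. We use the following standard facts, see \cite[\S54]{f}. Quotients and products of cotorsion groups are cotorsion. Divisible abelian groups and abelian groups of finite exponent are cotorsion. A reduced periodic cotorsion group has finite exponent. Recall also that an abelian group $V$ is reduced if and only if $\Hom(\Q,V)=0$.

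\begin{lemma}\label{l:cot}
Let $f\colon U\to V$ be a homomorphism from a cotorsion group to a reduced abelian group. Then $\ker f$ is cotorsion and $\coker f$ is reduced.
\end{lemma}

\begin{proof}
The group $\im f$ is both reduced and cotorsion. Thus the outer terms vanish in the exact sequences
\begin{gather*}
\Hom(\Q,\im f)\to\Ext(\Q,\ker f)\to\Ext(\Q,U),\\
\Hom(\Q,V)\to\Hom(\Q,\coker f)\to\Ext(\Q,\im f).\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{p:ab}
For an abelian group $V$ the following are equivalent:
\begin{enumerate}
\item[(i)] $V$ is u-complete,
\item[(ii)] every factorial recursion over $V$ has a solution in $V$,
\item[(iii)] $V$ is cotorsion.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $V$, the systems with matrix $E$ are the linear systems $Ev=b$ with $b\in V^I$. Hence (i) implies (ii), and (ii) is equivalent to (iii), by \eqref{e:ext} and Example~\ref{x:systems}(2).

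Let $V$ be cotorsion. Every torsion-free abelian group $C$ embeds in a direct sum $\Q^{(\kappa)}$. Therefore $\Ext(C,V)$ is a quotient of $\Ext(\Q,V)^\kappa=0$. Applied to $C=C_E$ for a unimodular matrix $E$, this proves (i).
\end{proof}

We now turn to extensions. An abelian normal subgroup $M$ of $G$ is regarded as a left $\Z G$-module via $g\cdot m=gmg^{-1}$. We denote by $\varepsilon\colon\Z G\to\Z$ the augmentation, and we apply it to matrices entrywise.

\begin{definition}
A $\Z G$-module $M$ is \emph{u-complete} if $J\colon M^X\to M^I$ is surjective for every row-finite $I\times X$ matrix $J$ over $\Z G$ such that $\varepsilon(J)$ is unimodular.
\end{definition}

By Proposition~\ref{p:ab}, a module with trivial action is u-complete if and only if it is cotorsion.

\begin{lemma}\label{l:lift}
Let $M$ be an abelian normal subgroup of $G$, and let a system over $G$ with matrix $E$ be given. Suppose that either
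\begin{enumerate}
\item[(a)] $E$ is unimodular and the module $M$ is u-complete, or
\item[(b)] $M$ is central and $E\colon M^X\to M^I$ is surjective.
\end{enumerate}
Then every solution in $G/M$ is the image of a solution in $G$.
\end{lemma}

\begin{proof}
Lift the given solution to $g\in G^X$, so that $w_i(g)\in M$ for all $i$. For $m\in M^X$ substitute $m_xg_x$ for $x$, and move all the factors $m_x^{\pm1}$ to the left. Each occurrence of $x^{\pm1}$ in $w_i$ contributes a term $\pm h\cdot m_x$, where $h\in G$ does not depend on $m$. Thus
\[
w_i(mg)=(Jm)_i\;w_i(g)
\]
for a row-finite matrix $J$ over $\Z G$ with $\varepsilon(J)=E$. If $M$ is central, then $J$ acts as $E$. In both cases $J$ is surjective, so we can choose $m$ with $(Jm)_i=w_i(g)^{-1}$ for all $i$.
\end{proof}

\begin{corollary}\label{c:series}
A group $G$ is u-complete if it has a finite series of normal subgroups whose factors are abelian and u-complete as $\Z G$-modules. In particular, this holds if $G$ has a finite central series with cotorsion factors.
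\end{corollary}

Indeed, start with the solution in the trivial quotient and lift it one factor at a time.

\section{Unique Solutions}

To prove a converse of Corollary~\ref{c:series} we must show that certain systems with coefficients in a subgroup have solutions in that subgroup. This will follow from uniqueness of solutions in the quotient. In the present section $G$ is an arbitrary group.

\begin{definition}
A normal subgroup $P$ of $G$ is \emph{$G$-divisible} if the abelian group $P/[P,G]$ is divisible. We denote by $\rho(G)$ the subgroup generated by all $G$-divisible normal subgroups.
\end{definition}

The subgroup $\rho(G)$ is characteristic, and every surjective homomorphism $G\to F$ maps it into $\rho(F)$.

\begin{lemma}\label{l:rho}\hfill
\begin{enumerate}
\item[(a)] The subgroup $\rho(G)$ is $G$-divisible, and $\rho(G/\rho(G))=1$.
\item[(b)] If $P$ is $G$-divisible, then so is $[P,G]$.
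\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $R=\rho(G)$. The abelian group $R/[R,G]$ is generated by images of the divisible groups $P/[P,G]$, hence it is divisible. Next let $S/R$ be a $G/R$-divisible normal subgroup of $G/R$. The image of $R$ in $S/[S,G]$ is divisible, and so is the quotient $S/R[S,G]$. Thus $S/[S,G]$ is divisible, and $S=R$.

(b) For $g\in G$ the identity $[uv,g]=v^{-1}[u,g]v\,[v,g]$ shows that $u\mapsto[u,g]$ is a homomorphism from $P$ to $[P,G]/[P,{}_2G]$. It is trivial on $[P,G]$, so its image is divisible. These images generate the abelian group $[P,G]/[P,{}_2G]$.
\end{proof}

\begin{proposition}\label{p:unique}
If $\rho(G)=1$, then a system over $G$ with $C_E$ divisible has at most one solution in $G$. In particular, this holds for factorial recursions and for guarded recursions.
\end{proposition}

\begin{proof}
Let $g$ and $h$ be solutions. Put $u_x=h_xg_x^{-1}$, and let $P$ be the normal closure of all the $u_x$. Modulo $[P,G]$ the elements $u_x$ are central. Therefore they generate $P/[P,G]$, and
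\[
1=w_i(h)\equiv\Bigl(\prod_x u_x^{e_{ix}}\Bigr)w_i(g)=\prod_x u_x^{e_{ix}}\pmod{[P,G]}.
\]
Thus $P/[P,G]$ is a quotient of $C_E$. Consequently $P\leq\rho(G)=1$.
\end{proof}

\begin{definition}
A \emph{linear guarded recursion} in a $\Z G$-module $M$ is an equation $m=b+Um$ for an unknown $m\in M^X$. Here $b\in M^X$, and $U$ is a row-finite $X\times X$ matrix over $\Z G$ with $\varepsilon(U)=0$.
\end{definition}

\begin{corollary}\label{c:descent}
Let $M$ be an abelian normal subgroup of $G$ with $\rho(G/M)=1$.
\begin{enumerate}
\item[(a)] If all factorial recursions over $G$ have solutions in $G$, then $M$ is cotorsion.
\item[(b)] If all guarded recursions over $G$ have solutions in $G$, then all linear guarded recursions in $M$ have solutions.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Consider \eqref{e:fact} with all $a_n\in M$, and choose a solution in $G$. Its image in $G/M$ solves the induced system, and so does the constant tuple $1$. By Proposition~\ref{p:unique} the two coincide. Thus the chosen solution lies in $M$, and Proposition~\ref{p:ab} applies.

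(b) Let $m=b+Um$ be given, and write $U_{xy}=\sum_g n_{xyg}\,g$. Consider the system
\[
x=b_x\prod_{y,g}(gyg^{-1})^{n_{xyg}}\qquad(x\in X),
\]
where each of the finite products is taken in some fixed order. It is guarded because $\sum_gn_{xyg}=0$, so it has a solution in $G$. The constant tuple $1$ is a solution modulo $M$. As in (a), the solution in $G$ therefore lies in $M^X$, where the system reads $m=b+Um$.
\end{proof}

\section{Nilpotent Groups}

We first identify $\rho(G)$ for nilpotent $G$. The fact that the central quotient of a reduced nilpotent group is reduced, which is contained in part (b) below, is \cite[Lemma~1]{m2}.

\begin{lemma}\label{l:nil}
Let $G$ be nilpotent.
\begin{enumerate}
\item[(a)] The subgroups $[\rho(G),{}_iG]$ form a finite series from $\rho(G)$ to $1$ with divisible factors on which $G$ acts trivially.
\item[(b)] If $\rho(G)=1$, then $Z_{i+1}(G)/Z_i(G)$ is reduced and $\rho(G/Z_i(G))=1$ for all $i\geq0$.
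\item[(c)] The subgroup $\rho(G)$ is the largest divisible subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{l:rho}. Applying Lemma~\ref{l:lift}(b) to the equation $x^p=g$ along this series, we see that $\rho(G)$ is divisible.

(b) Write $Z_i=Z_i(G)$. A divisible central subgroup is $G$-divisible, so $Z_1$ is reduced. For $i\geq1$ the map $z\mapsto([z,g])_{g\in G}$ embeds $Z_{i+1}/Z_i$ in a Cartesian power of $Z_i/Z_{i-1}$. By induction all these factors are reduced. Hence each $G/Z_i$ has a finite normal series with reduced factors, and thus is reduced. Since $\rho(G/Z_i)$ is divisible, it is trivial.

(c) By Lemma~\ref{l:rho}(a) and the proof of (b), the group $G/\rho(G)$ is reduced. Therefore $\rho(G)$ contains every divisible subgroup of $G$.
\end{proof}

\begin{theorem}\label{t:main}
Let $G$ be a nilpotent group, and let $D$ be its largest divisible subgroup. The following statements are equivalent:
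\begin{enumerate}
\item[(i)] $G$ is unimodularly complete,
\item[(ii)] $G$ is Higman-complete,
\item[(iii)] for all $a_0,a_1,\ldots\in G$ the system $x_n=a_nx_{n+1}^{n+1}$ has a solution in $G$,
\item[(iv)] the factors of the upper central series of $G/D$ are cotorsion,
\item[(v)] $G$ has a finite central series with cotorsion factors,
\item[(vi)] $G$ has a finite subnormal series with cotorsion factors.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from Example~\ref{x:systems}.

\smallskip\noindent
(iii)$\Rightarrow$(iv): Put $F=G/D$ and $Z_i=Z_i(F)$. We have $D=\rho(G)$, hence $\rho(F)=1$. The group $F/Z_i$ satisfies (iii) by Remark~\ref{r:quot}. Its quotient by the abelian normal subgroup $Z_{i+1}/Z_i$ is $F/Z_{i+1}$, and $\rho(F/Z_{i+1})=1$ by Lemma~\ref{l:nil}(b). Thus $Z_{i+1}/Z_i$ is cotorsion by Corollary~\ref{c:descent}(a).

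\smallskip\noindent
(iv)$\Rightarrow$(v): Below $D$ take the series of Lemma~\ref{l:nil}(a). Above $D$ take the preimage of the upper central series of $G/D$. For later use, observe that all terms of the resulting central series are characteristic, and that every factor is either divisible or reduced cotorsion.

\smallskip\noindent
(v)$\Rightarrow$(i) is Corollary~\ref{c:series}. So (i)--(v) are equivalent, and clearly (v) implies (vi).

\smallskip\noindent
(vi)$\Rightarrow$(v): We use induction on the length of the given series $G\trianglerighteq N\trianglerighteq\cdots\trianglerighteq1$. The group $N$ satisfies (v), hence (iv). By the above observation, $N$ has a finite series of subgroups that are normal in $G$, such that each factor $V$ is abelian and either divisible or reduced cotorsion. Since $G/N$ is cotorsion, it suffices to find in each $V$ a finite series of submodules with cotorsion factors on which $G$ acts trivially. Since $G$ is nilpotent, we have $\Delta^kV=0$ for some $k$, where $\Delta=\ker\varepsilon$.

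If $V$ is divisible, take the submodules $\Delta^iV$. They are sums of homomorphic images of $V$, hence divisible.

If $V$ is reduced cotorsion, take $V_i=\{v\in V:\Delta^iv=0\}$. This is the kernel of the homomorphism $v\mapsto(rv)_{r\in\Delta^i}$ from $V$ to a Cartesian power of $V$. By Lemma~\ref{l:cot} each $V_i$ is cotorsion, and so is its quotient $V_i/V_{i-1}$.
\end{proof}

\begin{example}\label{x:nil}\hfill
\begin{enumerate}
\item \emph{The centre of a u-complete nilpotent group need not be cotorsion.} Let $\widehat\Z$ be the profinite completion of $\Z$, which is a cotorsion group. Let $a\mapsto\bar a$ be its projection to the $\Q$-vector space $W=\widehat\Z/\Z$. On $\widehat\Z\times\Q\times W$ define
\[
(a,q,w)(a',q',w')=(a+a',\;q+q',\;w+w'+q\,\overline{a'}).
\]
This is a central extension with kernel $W$ and quotient $\widehat\Z\times\Q$, so it is u-complete. The commutator of the two elements above is $(0,0,q\,\overline{a'}-q'\bar a)$. Hence the centre is $\Z\times0\times W$, which is not cotorsion. Thus $G/D$ cannot be replaced by $G$ in (iv), even for torsion-free groups.

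\item \emph{The derived subgroup need not be cotorsion either.} For every odd prime $p$ let $P_p$ be the free group of rank $p$ in the variety of groups of exponent $p$ and class at most $2$. Each $P_p$ satisfies (v), so $G=\prod_pP_p$ is u-complete.

We have $|P_p/P_p'|=p^p$ and $|P_p'|=p^{p(p-1)/2}$. There are at most $p^{2p}$ commutators in $P_p$, so some element of $P_p'$ is not a product of fewer than $(p-1)/4$ of them. Hence $G'$ is a proper subgroup of the reduced group $V=\prod_pP_p'$. It contains $\bigoplus_pP_p'$, so $V/G'$ is divisible. By Lemma~\ref{l:cot}, the group $G'$ is not cotorsion.

\item The direct product of the groups in (1) and (2) satisfies (v), but neither its upper nor its lower central series witnesses this.
\end{enumerate}
\end{example}

\begin{corollary}
Let $N$ be a normal subgroup of a nilpotent group $G$. If $N$ and $G/N$ are u-complete, then so is $G$.
\end{corollary}

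Indeed, condition (vi) is preserved by extensions.

Shmel'kin's theorem has a version for $\pi$-nonsingular systems, and so does Theorem~\ref{t:main}. For $\pi=\emptyset$ the following result reduces to the theorem on divisible groups in \cite{m1}.

\begin{corollary}\label{c:pi}
Let $\pi$ be a set of primes. A nilpotent group $G$ contains a solution of every $\pi$-nonsingular system over it if and only if it satisfies the conditions of Theorem~\ref{t:main} and is $p$-divisible for all $p\notin\pi$.
\end{corollary}

\begin{proof}
Unimodular systems are $\pi$-nonsingular, and so is the equation $x^p=g$ for $p\notin\pi$. This proves necessity.

For sufficiency we first recall why the centre of a $p$-divisible nilpotent group $F$ is $p$-divisible. Write $Z_i=Z_i(F)$. Let $i\geq1$, and let $z\in Z_{i+1}$ satisfy $z^p\in Z_i$. For all $h\in F$ we have
\[
[z,h^p]\equiv[z,h]^p\equiv[z^p,h]\equiv1\pmod{Z_{i-1}}.
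\]
Every element of $F$ has the form $h^p$, so $z\in Z_i$. By descending induction, every $p$-th root of a central element is central.

Apply this to the quotients of $G/D$ by the terms of its upper central series. We conclude that every factor $V$ of the central series constructed in (iv)$\Rightarrow$(v) is cotorsion and $p$-divisible for all $p\notin\pi$.

Let $E$ be $\pi$-nonsingular, and let $T$ be the torsion subgroup of $C_E$. By Notation~\ref{n:coker}, $T$ is a direct sum of $p$-groups with $p\notin\pi$. Since $\Ext(S,V)=0$ for every abelian $p$-group $S$ and every $p$-divisible abelian group $V$, see \cite[\S52]{f}, we get $\Ext(T,V)=0$. Also $\Ext(C_E/T,V)=0$, because $V$ is cotorsion. Thus $\Ext(C_E,V)=0$. Now use \eqref{e:ext} and Lemma~\ref{l:lift}(b) along the series.
\end{proof}

For small groups the classification becomes explicit. The periodic case of the next result, and the countable torsion-free case, were treated in \cite{m2}.

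\begin{corollary}\label{c:small}
Let $G$ be a nilpotent group which is periodic or has cardinality less than $2^{\aleph_0}$. Then $G$ is u-complete if and only if $G=DB$ for a divisible subgroup $D$ and a subgroup $B$ of finite exponent with $[D,B]=1$.
\end{corollary}

\begin{proof}
If $G$ has this form, then $G/\rho(G)$ has finite exponent, and condition (iv) holds. Conversely, let $G$ be u-complete and put $D=\rho(G)$.

(1) \emph{The group $G/D$ has finite exponent.} Its upper central factors $V$ are reduced and cotorsion. If $V$ is periodic, it has finite exponent. So it suffices to prove that $|V|\geq2^{\aleph_0}$ whenever $V$ has infinite exponent.

In that case the chain of subgroups $n!\,V$ is not eventually constant, since its final value would be a nonzero divisible group. So for all $n$ in some infinite set $S$ we can choose $b_n\in V$ with $n!\,b_n\notin(n+1)!\,V$. Given $S'\subseteq S$, solve the factorial recursion with $a_n=b_n$ for $n\in S'$ and $a_n=0$ otherwise. The solution satisfies
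\[
x_0\equiv\sum_{k\leq n}k!\,a_k\pmod{(n+1)!\,V}\qquad\text{for all }n.
\]
Taking the least $n$ at which two subsets of $S$ differ, we see that they yield different values of $x_0$.

(2) Let $e$ be the exponent of $G/D$, and let $T$ be the torsion subgroup of $G$. Given $g\in G$, choose $d\in D$ with $g^e=d^e$. Roots are unique in the torsion-free nilpotent group $G/T$, so $g\in dT$. Thus $G=DT$.

Moreover $[D,T]=1$. Indeed, if $[D,T]\leq Z_i(G)$ with $i\geq1$, then the commutator map $D\times T\to Z_i(G)/Z_{i-1}(G)$ is a homomorphism in each variable. It is trivial, because $D$ is divisible and $T$ is periodic. So $[D,T]\leq Z_{i-1}(G)$.

(3) The subgroup $L=D\cap T$ is divisible and central in $T$, and $t^e\in L$ for all $t\in T$. For $i\geq2$ the lower central factor $\gamma_i(T)/\gamma_{i+1}(T)$ is generated by the commutators $[u,t]$ with $u\in\gamma_{i-1}(T)$, and in this factor $[u,t]^e=[u,t^e]=1$. Hence $T'$ has finite exponent. The divisible subgroup $LT'/T'$ of $T/T'$ has a direct complement $B/T'$, whose exponent divides $e$. Thus $B$ has finite exponent and $T=LB$. Consequently $G=DB$.
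\end{proof}

\section{Residually Finite Soluble Groups}

In a nilpotent group every guarded recursion has a solution, by Lemma~\ref{l:lift}(b). This is why guarded recursions do not appear in Theorem~\ref{t:main}. We now show that for residually finite soluble groups they are the only additional test needed. We begin with modules.

\begin{proposition}\label{p:module}
Let $M$ be a $\Z G$-module whose underlying group is reduced and cotorsion. If all linear guarded recursions in $M$ have solutions, then $M$ is u-complete.
\end{proposition}

\begin{proof}
Let $J$ be a row-finite $I\times X$ matrix over $\Z G$ with $E=\varepsilon(J)$ unimodular. By Lemma~\ref{l:cot} the cokernel of $J\colon M^X\to M^I$ is reduced. So it suffices to prove that this cokernel is $p$-divisible for every prime $p$.

The linear map $\F_p^{(I)}\to\F_p^{(X)}$ given by the rows of $E$ is injective, hence it has a left inverse. Thus there are row-finite integer matrices $B$ and $S$ with $EB=1+pS$. The matrix $U=(E-J)B$ is row-finite, and we have
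\[
\varepsilon(U)=0\qquad\text{and}\qquad JB=1-U+pS .
\]
Given $b\in M^I$, choose $m\in M^I$ with $m=b+Um$. Then $J(Bm)=b+pSm$. Hence $b$ is divisible by $p$ modulo the image of $J$.
\end{proof}

The next lemma is a variant of \cite[Theorem~2]{kmo}, and it rests on the same counting argument.

\begin{lemma}\label{l:finite}
A finite group $F$ in which all guarded recursions have solutions is nilpotent.
\end{lemma}

\begin{proof}
The last term $P$ of the lower central series satisfies $P=[P,F]$. Write each $u\in P$ as a product of elements $[s,g]^{\pm1}$ with $s\in P$ and $g\in F$. Replacing every $s$ by a variable $x_s$, we obtain a word $v_u$ with all exponent sums zero. The map
\[
F^P\to F^P,\qquad x\mapsto\bigl(x_u\,v_u(x)^{-1}\bigr)_{u\in P}
\]
is surjective, because for all $b\in F^P$ the recursion $x_u=b_uv_u$ is guarded. Hence it is injective. It sends both $(u)_{u\in P}$ and $(1)_{u\in P}$ to $(1)_{u\in P}$. Thus $P=1$.
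\end{proof}

\begin{theorem}\label{t:sol}
For a residually finite soluble group $G$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $G$ is unimodularly complete,
\item[(ii)] all factorial and all guarded recursions over $G$ have solutions in $G$,
\item[(iii)] $G$ has a finite series of normal subgroups such that every factor is a reduced cotorsion group in which, as a $\Z G$-module, all linear guarded recursions have solutions.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear, and (iii)$\Rightarrow$(i) follows from Proposition~\ref{p:module} and Corollary~\ref{c:series}.

Assume (ii). Every finite quotient $F$ of $G$ is nilpotent by Lemma~\ref{l:finite}, so $\rho(F)=1$ by Lemma~\ref{l:nil}(c). It follows that $\rho(G/K)=1$ whenever $G/K$ is residually finite, since $\rho(G/K)$ has trivial image in every finite quotient of $G/K$.

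Let $G^{(i)}$ be the $i$-th derived subgroup, and put
\[
G_i=\bigcap_N G^{(i)}N,
\]
where $N$ ranges over the normal subgroups of finite index. Then $G_0=G$, and $G_d=1$ for the derived length $d$. Each $G/G_i$ is residually finite. From $[G^{(i)}N,G^{(i)}N]\leq G^{(i+1)}N$ we conclude that $M=G_i/G_{i+1}$ is abelian. It is residually finite, hence reduced. The group $G/G_{i+1}$ satisfies (ii), and its quotient by $M$ is $G/G_i$, for which $\rho(G/G_i)=1$. Corollary~\ref{c:descent} yields the remaining properties of $M$.
\end{proof}

\begin{example}
The groups in Theorem~\ref{t:sol} need not be nilpotent, even if they are countable. Fix a prime $p$. Let $A_n$ be elementary abelian of order $p^n$, and let $M_n=\F_p[A_n]$. The restricted direct product $G$ of the groups $M_n\rtimes A_n$ is residually finite and metabelian. It is not nilpotent, since the $n$-th power of the augmentation ideal of $\F_p[A_n]$ is nonzero.

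We verify (iii) for the series $G\geq M\geq1$, where $M=\bigoplus_nM_n$. Both factors have exponent $p$, and $G$ acts trivially on $G/M$. A linear guarded recursion $m=b+Um$ in $M$ can be solved in each $M_n$, because the augmentation ideal acts nilpotently there. This gives a solution in $\prod_nM_n$. Each entry of $U$ annihilates all but finitely many $M_n$. Hence $m_x=b_x+(Um)_x$ lies in $M$.
\end{example}

\section{A Metabelian Counterexample}

Without nilpotency, none of the conditions (ii), (iii) and (vi) of Theorem~\ref{t:main} implies u-completeness. The symmetric group $S_3$ satisfies (vi), and it is Higman-complete because an inverse sequence of nonempty finite sets has a nonempty limit. But it is not u-complete, by Lemma~\ref{l:finite}.

In view of Theorems~\ref{t:main} and~\ref{t:sol} one might still expect (vi) to be \emph{necessary} for every u-complete soluble group. We prove that this fails in derived length two.

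\begin{construction}\label{k:meta}
Write the elements of $\Q$ in the group ring $\F_p[\Q]$ as $t^q$. This ring is an integral domain, and we denote by $K_p$ its field of fractions. With $p$ ranging over all primes, put
\[
K=\prod_pK_p,\qquad K_0=\bigoplus_pK_p,\qquad A=\bigoplus_p\Q .
\]
The group $A$ acts on the additive group $K$ by $(a\cdot m)_p=t^{a_p}m_p$. Let $H=K\rtimes A$, with multiplication
\[
(m,a)(m',a')=(m+a\cdot m',\;a+a').
\]
Every $a\in A$ has finite support, so $A$ acts trivially on $K/K_0$. Thus $(m,a)\mapsto m+K_0$ is a homomorphism from $H$ onto $K/K_0$.

Multiplication by a nonzero integer is bijective on all but finitely many $K_p$. Hence $K/K_0$ is a $\Q$-vector space. It is uncountable, so we can choose a surjective homomorphism $\psi\colon K/K_0\to A$. We obtain two surjective homomorphisms
\[
\alpha,\beta\colon H\to A,\qquad\alpha(m,a)=a,\qquad\beta(m,a)=\psi(m+K_0).
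\]
Finally, define
\[
\Gamma=\{(h_1,h_2,\dots):h_k\in H\text{ and }\alpha(h_{k+1})=\beta(h_k)\text{ for all }k\geq1\}.
\]
This is a subgroup of a Cartesian power of $H$, hence it is metabelian.
\end{construction}

\begin{proposition}\label{p:gamma}
The group $\Gamma$ is u-complete.
\end{proposition}

\begin{proof}
(1) \emph{The $\Z A$-module $K$ is u-complete.} Let $J$ be a row-finite matrix over $\Z A$ with $\varepsilon(J)$ unimodular. On $K_p$ it acts through a matrix $J_p$ over $\F_p[\Q]$ whose augmentation is $\varepsilon(J)$ modulo $p$. Any $r$ rows of $J_p$ thus have an $r\times r$ minor with nonzero augmentation. So the rows of $J_p$ are linearly independent over the field $K_p$, and $J_p\colon K_p^X\to K_p^I$ is surjective. Now take the product over all $p$. It follows that $K$ is also u-complete over every group that acts on it through a homomorphism to $A$.

(2) For $k\geq1$ let $\Gamma_k$ be the group of tuples $(h_1,\dots,h_k)$ with $\alpha(h_{j+1})=\beta(h_j)$ for $j<k$. Then $\Gamma$ is the limit of the chain of surjections
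\[
A\xleftarrow{\ \alpha\ }\Gamma_1\longleftarrow\Gamma_2\longleftarrow\cdots .
\]
The surjection with domain $\Gamma_k$ has kernel $K$, on which $(h_1,\dots,h_k)$ acts through $\alpha(h_k)$. A unimodular system over $\Gamma$ has a solution in the divisible abelian group $A$. By (1) and Lemma~\ref{l:lift}(a) we can lift it successively to $\Gamma_1,\Gamma_2,\dots$. These compatible solutions form a solution in $\Gamma$.
\end{proof}

We denote by $\alpha_p\colon H\to\Q$ the $p$-th coordinate of $\alpha$. Since $t^q-1$ is invertible in $K_p$ for $q\neq0$, we have
\begin{equation}\label{e:comm}
[K_p,h]=K_p\qquad\text{for all }h\in H\text{ with }\alpha_p(h)\neq0 .
\end{equation}
Although $\beta$ vanishes on $K_0$, it is surjective on every subgroup that contains $K_0$ and is built from cotorsion groups:

\begin{lemma}\label{l:beta}
Let $K_0\leq P\leq H$. If $P$ has a finite subnormal series with cotorsion factors, then $\beta(P)=A$.
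\end{lemma}

\begin{proof}
Let $P=P_0\trianglerighteq P_1\trianglerighteq\cdots\trianglerighteq P_\ell=1$ be such a series. For every prime $p$ and every $i<\ell$ we have
\begin{equation}\label{e:alt}
K_p\leq P_{i+1}\qquad\text{or}\qquad\alpha_p(P_i)=0 .
\end{equation}
Indeed, suppose that $\alpha_p(P_i)\neq0$. Then $\alpha_p(P_j)\neq0$ for all $j\leq i$. For such $j$, the inclusion $K_p\leq P_j$ implies $K_p\leq P_j'\leq P_{j+1}$ by \eqref{e:comm}. Since $K_p\leq P_0$, we obtain $K_p\leq P_{i+1}$.

Define subgroups of $K_p$ by
\[
T_{i,p}=\{m_p:(m,a)\in P_i\text{ and }a_p=0\}.
\]
We prove the following statement by descending induction on $i$:
\begin{quote}
$(*)$\quad for every $u\in\prod_pT_{i,p}$ there exists $(m,a)\in P_i$ with $m-u\in K_0$.
\end{quote}
For $i=\ell$ we have $u=0$, and there is nothing to prove.

Let $i<\ell$. For each $p$ choose $g_p\in P_i$ with $\alpha_p(g_p)=0$ whose coordinate in $K_p$ is $u_p$. The system $x=g_py_p^{\,p}$ of Example~\ref{x:systems}(4) is solvable in the cotorsion group $P_i/P_{i+1}$. Hence there are $x,y_p\in P_i$ and $z_p\in P_{i+1}$ with
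\[
x=g_p\,y_p^{\,p}\,z_p\qquad\text{for all }p.
\]
Write $x=(m,a)$. We claim that $u_p-m_p\in T_{i+1,p}$ for all $p$, and we distinguish the two cases in \eqref{e:alt}.

If $K_p\leq P_{i+1}$, then $T_{i+1,p}=K_p$, and the claim is trivial. If $\alpha_p(P_i)=0$, then taking the coordinate in $K_p$ is a homomorphism $P_i\to K_p$. It sends $y_p^{\,p}$ to $0$, since $K_p$ has characteristic $p$. It sends $z_p$ into $T_{i+1,p}$. Hence the claim holds in this case, too.

By the induction hypothesis there exists $x'=(m',a')\in P_{i+1}$ with $m'\equiv u-m$ modulo $K_0$. The first component of $xx'\in P_i$ is congruent to $u$ modulo $K_0$. This proves $(*)$.

Since $T_{0,p}=K_p$ for all $p$, the case $i=0$ states that $P$ maps onto $K/K_0$. Thus $\beta(P)=A$.
\end{proof}

\begin{theorem}\label{t:meta}
The group $\Gamma$ is metabelian and unimodularly complete, but it has no finite subnormal series with cotorsion factors.
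\end{theorem}

\begin{proof}
It remains to prove the last statement. Suppose that
\[
\Gamma=N_0\trianglerighteq N_1\trianglerighteq\cdots\trianglerighteq N_\ell=1
\]
has cotorsion factors. Let $\theta_k\colon\Gamma\to H$ be the $k$-th projection, so that $\alpha\theta_{k+1}=\beta\theta_k$. We prove by induction on $i$ that
\begin{equation}\label{e:ind}
K_0\leq\theta_k(N_i)\quad\text{and}\quad\alpha\theta_k(N_i)=A\qquad\text{for all }k>i .
\end{equation}
For $i=\ell$ this is a contradiction.

Since $\alpha$ and $\beta$ are surjective, so is every $\theta_k$. This gives the case $i=0$.

Assume \eqref{e:ind} for some $i<\ell$, and let $k>i$. The group $\theta_k(N_{i+1})$ contains the derived subgroup of $\theta_k(N_i)$, so it contains $K_0$ by \eqref{e:comm}. The subgroups $\theta_k(N_j)$, $j\geq i+1$, form a subnormal series of $\theta_k(N_{i+1})$. Its factors are quotients of cotorsion groups, hence cotorsion. Lemma~\ref{l:beta} yields
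\[
\alpha\theta_{k+1}(N_{i+1})=\beta\theta_k(N_{i+1})=A .
\]
Thus both parts of \eqref{e:ind} hold for $N_{i+1}$ and all indices greater than $i+1$.
\end{proof}

\section{Conclusions and Open Problems}

Shmel'kin's theorem extends to infinite unimodular systems for precisely those nilpotent groups that are built from cotorsion groups by finitely many extensions. This answers \cite[Question~1]{m2}. The proof needs no distinction between periodic, torsion-free and mixed groups. It separates the divisible part, along which solutions always lift, from the reduced quotient, in which solutions of the factorial recursion are unique.

The same use of uniqueness describes the unimodularly complete groups that are residually finite and soluble. We do not know whether solubility is needed for the equivalence of (i) and (ii) in Theorem~\ref{t:sol}.

Two further classes remain to be understood. The first is that of metabelian groups, where Theorem~\ref{t:meta} rules out a description by finite series with cotorsion factors. The second is that of locally nilpotent groups, all of which solve finite unimodular systems. Which of them solve the infinite ones?

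\end{document}
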